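\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Coh}{\mathcal{C}\mathit{oh}}
\newcommand{\te}{\otimes}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
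\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Brill-Noether theory for large $c_2$]{Brill-Noether theory on surfaces for sheaves with large second Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of stable sheaves on a surface are irreducible of the expected dimension once the second Chern class is large. Their Brill-Noether loci are not, and have been described only for special surfaces and invariants.

Let $X$ be any smooth complex projective surface, and fix the rank $r$ and the first Chern class. For $c_2\gg0$ and every $k$, we give a criterion for the locus of stable sheaves with $k$ sections to be nonempty, and we find its dimension up to a bounded term. We show that all its components arise by an extension construction from one bounded family of sheaves. We prove that the locus is connected if $k<r$. On $\PP^2$, we identify the components of the locus with exactly $k$ sections with those of a fixed stack of finite type. We deduce a sharp irreducibility criterion for $k\leq r$, a conjecture of Wang, and the existence of nonreduced components.
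\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For line bundles on a general curve, the Brill-Noether number decides whether the locus with $k$ sections is nonempty, what its dimension is, and whether it is connected \cite{KL,GH,FL}. The same questions make sense for moduli spaces of sheaves on a surface (see \cite{CM} and the survey \cite{CHN}). There the expected dimension is a poor guide. Already on $\PP^2$, Gould, Liu and Lee \cite{GLL} found loci with components of different dimensions. Coskun, Huizenga and Raha \cite{CHR} described the loci on $\PP^2$ for which $k$ is close to its maximum, and Wang \cite{Wang} treated the next range of $k$. Results on some regular surfaces, under hypotheses on the canonical class, are given in \cite{GK}.

The moduli spaces themselves behave uniformly on all surfaces when $c_2$ is large, by theorems of Gieseker and Li \cite{GL} and O'Grady \cite{OG}. This paper develops Brill-Noether theory in the same range, for every surface, rank and number of sections.

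Let $(X,H)$ be a smooth complex polarized surface. Fix $r\geq2$ and $c\in\NS(X)$ with $\mu:=c\cdot H/r>0$. Let $M(n)$ be the moduli space of Gieseker stable sheaves of rank $r$ with $c_1=c$ and $c_2=n$. For $k\geq1$, set
$$B^k(n)=\{E\in M(n): h^0(E)\geq k\},\qquad W^k(n)=B^k(n)\setminus B^{k+1}(n).$$
The expected dimension of $B^k(n)$ is $(2r-k)n+O(1)$.

\subsection{Nonemptiness and dimension}
Our answers are phrased in terms of the following sheaves, whose definition does not involve $n$.

\begin{definition}
A \emph{core} is a generically globally generated torsion-free sheaf $G$ with $1\leq \rk G\leq r$ and $\mumax(G)<\mu$. If $\rk G=r$, we also require that $c-c_1(G)$ is the class of an effective divisor.
\end{definition}

\begin{theorem}[Corollary \ref{cor-dim}]\label{thm-introDim}
For $n\gg0$, the locus $B^k(n)$ is nonempty if and only if some core has at least $k$ sections. If $\rho_k$ is the least rank of such a core, then
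$$\dim B^k(n)=(2r-\rho_k)n+O(1).$$
If $\rho_k<r$, the error term is eventually constant.
\end{theorem}

Thus the codimension is governed by the smallest rank that $k$ sections can span, and not by $k$. If $k<r$, then $\OO_X^k$ is a core, so $B^k(n)$ is nonempty. If $k>r$, then $B^k(n)$ is empty or has larger than the expected dimension.

\subsection{Irreducible components}
The closure of a component of $W^k(n)$ is a component of $B^k(n)$, and each component of $B^k(n)$ is the closure of a component of some $W^j(n)$ with $j\geq k$. Let $\cC^k$ be the stack of cores with exactly $k$ sections.

\begin{theorem}[Theorem \ref{thm-structure}, Corollary \ref{cor-local} and Proposition \ref{prop-stabilize}]\label{thm-introComp}
There is a finite set $\cY$ of irreducible components of $\cC^k$ such that the following hold for $n\gg0$.
\begin{enumerate}
\item The general member of any irreducible component of $W^k(n)$ is a general extension
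$$0\to G\to E\to Q\to0,$$
where $G$ is general in some $Y\in\cY$. If $\rk G<r$, then $Q$ is a general $\mu$-stable sheaf. If $\rk G=r$, then $Q$ is general in a component of the stack of pure one-dimensional sheaves. The component has dimension $(2r-\rk G)n+O(1)$.
\item A component with $\rk G<r$ determines and is determined by $Y$. The set of $Y$ which occur in this way does not depend on $n$.
\item If the general $G\in Y$ has rank less than $r$ and is globally generated in codimension $1$, then $Y$ occurs. In this case $W^k(n)$ at $E$ and $\cC^k$ at $G$ have the same singularity up to smooth factors.
\end{enumerate}
\end{theorem}

\subsection{Connectedness}
Although these loci are often reducible, an analogue of the Fulton-Lazarsfeld theorem holds.

\begin{theorem}[Theorem \ref{thm-connected}]
If $k<r$, then $B^k(n)$ is nonempty and connected for $n\gg0$.
\end{theorem}

Connectedness can fail for $k=r$, even though the expected dimension is positive (Example \ref{ex-disconnected}).

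\subsection{The projective plane}
On $\PP^2$ we determine exactly which families of cores occur. Let $\cG^k\subset \cC^k$ be the open substack of sheaves that are globally generated in codimension $1$. It is of finite type.

\begin{theorem}[Theorem \ref{thm-plane}]\label{thm-introPlane}
Let $X=\PP^2$. For every $k$ and $n\gg0$, the extension construction gives a bijection from the irreducible components of $\cG^k$ to those of $W^k(n)$.
\end{theorem}

We give three applications. The first is a numerical criterion for irreducibility. For $k\geq2$, put
$$\mu_k=\min_{e\geq1}\ \frac{e}{\min\left\{k,\binom{e+2}{2}\right\}-1}.$$

\begin{corollary}[Corollary \ref{cor-irr}]
Let $X=\PP^2$, $2\leq k\leq r$ and $n\gg0$. Then $B^k(n)$ is irreducible if and only if $\mu\leq\mu_k$. This is also the condition for it to have the expected dimension.
\end{corollary}

\begin{remark}
It was shown in \cite{GLL} that these loci are irreducible when $\mu=1/r$, and that $B^r(n)$ is reducible for $n\gg0$ when $\mu>1/2$ is not an integer. The threshold is $\mu_2=1$, $\mu_3=\mu_4=\mu_5=1/2$, $\mu_6=2/5$, and it is asymptotic to $\sqrt{2/k}$.
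\end{remark}

Next write $\mu=\alpha-1+\frac ar$ with $0\leq a<r$, and let $\beta=r\binom{\alpha+1}{2}+a\alpha$ be the upper bound for $h^0$ proved in \cite{CHR}. That paper describes $B^{\beta-\delta}$ for $\delta\leq\alpha$. Wang \cite{Wang} treats $\delta\leq2\alpha$ for $n\gg0$ under numerical hypotheses. He conjectures that for each $N$ there are $r$ and $\mu$ such that $B^{\beta-\delta}(n)$ has at least $N$ components whenever $N\alpha\leq\delta<(N+1)\alpha$, $\beta-\delta\geq r$ and $n\gg0$ \cite[Conjecture 1.5]{Wang}. Corollary \ref{cor-wang} proves this with any prescribed value of $\alpha$. Finally, Example \ref{ex-nonreduced} exhibits generically nonreduced components for every $r\geq2$ and $\mu>4$.

\begin{remark}
We do not give an effective lower bound for $n$. On surfaces other than $\PP^2$, we do not have a numerical rule for which cores with a base curve occur, or for which components occur when $\rk G=r$. Theorem \ref{thm-introPlane} replaces infinitely many moduli spaces by a single stack, but does not list the components of that stack.
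\end{remark}

Writing $E$ as an extension by the sheaf that its sections generate is the method of \cite{GLL,CHR,Wang}, which contain special cases of our stability results. Our dimension counts follow the pattern of \cite{OG} and \cite[Chapter 9]{HL}. Extensions which persist under all deformations were studied for unstable sheaves in \cite{Stromme,Walter,Drezet}. The step that lets us treat all $X$ and $k$ together is Lemma \ref{lem-gap}. It enlarges the sheaf generated by the sections, within a bounded family, until the torsion of the quotient is very negative.

\subsection*{Organization of the paper}
We fix notation and recall background in \S\ref{sec-prelim}. The dimension estimates are in \S\ref{sec-estimates}, and stable extensions are constructed in \S\ref{sec-stable}. Theorems \ref{thm-introDim} and \ref{thm-introComp} are proved in \S\ref{sec-components}. We treat connectedness in \S\ref{sec-connected} and the plane in \S\ref{sec-plane}.

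\section{Preliminaries}\label{sec-prelim}

This section lists the standard results that we use. A general reference is \cite{HL}. We may assume that $H$ is very ample. We write $K$ for the canonical bundle, $\deg A=c_1(A)\cdot H$ and $\mu(A)=\deg A/\rk A$. Constants, and the meaning of $n\gg0$, may depend on $X,H,r,c,k$ and on any bounded family under discussion.

\subsection{Boundedness}
A sheaf $G$ is \emph{generically globally generated} if the cokernel of $H^0(G)\te\OO_X\to G$ is torsion. It is \emph{globally generated in codimension $1$} if this cokernel has finite length. We use two boundedness results.
\begin{enumerate}
\item[(B1)] The torsion-free quotients of the members of a bounded family, with slope bounded above, form a bounded family. So do their kernels \cite[Lemma 1.7.9]{HL}.
\item[(B2)] For torsion-free sheaves $A$ and $B$, the number $\hom(A,B)$ is bounded in terms of their ranks and an upper bound for $\mumax(B)-\mumin(A)$. This follows from the Le Potier-Simpson estimate and the semistability of tensor products \cite[\S3.1, \S3.3]{HL}.
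\end{enumerate}
In particular, $h^0$ and $h^2$ are bounded on $M(n)$ independently of $n$.

\subsection{Moduli spaces}
Let $\Coh$ be the stack of coherent sheaves on $X$. Each component through a sheaf $A$ has dimension between $-\chi(A,A)$ and $-\chi(A,A)+\ext^2(A,A)$. Serre duality gives $\ext^2(A,B)=\hom(B,A\te K)$.

\begin{theorem}[\cite{GL,OG}; see {\cite[Chapters 5 and 9]{HL}}]\label{thm-OG}
Fix a positive rank and a class in $\NS(X)$. For $c_2\gg0$, the stack of $\mu$-stable sheaves $Q$ with these invariants is nonempty, irreducible and generically smooth of dimension $p_g(X)-\chi(Q,Q)$.
\end{theorem}

The references fix the determinant. Our form follows by twisting with $\Pic^0(X)$.

Near a sheaf $E$, the cohomology of a family is computed by a complex of vector bundles of ranks $h^0(E),h^1(E),h^2(E)$. Its first differential defines the Brill-Noether loci determinantally. We let $\cW^k\subset\Coh$ be the resulting locally closed substack where $h^0=k$. An infinitesimal deformation lies in $\cW^k$ exactly when all sections lift to it. The stack $\cC^k$ is open in $\cW^k$. On $M(n)$ we have $h^1=n+O(1)$ and $-\chi(E,E)=2rn+O(1)$. Hence every component $\mathcal A$ of $B^k(n)$ satisfies
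\begin{equation}\label{eq-det}
\dim\mathcal A\geq(2r-k)n-O(1).
\end{equation}

\subsection{Extensions}\label{ssec-ext}
Over a family of pairs $(G,Q)$, the groups $\Ext^i(Q,G)$ are locally computed by a complex of vector bundles $V^0\to V^1\to V^2$. The stack of extensions $0\to G\to E\to Q\to0$ is locally the quotient of $\ker(V^1\to V^2)$ by $V^0$. Its fibers have dimension $-\chi(Q,G)+\ext^2(Q,G)$. If all components of the base have dimension at least $d$, then all its components have dimension at least $d-\chi(Q,G)$. Where $\Ext^2(Q,G)=0$, it is smooth over the base with irreducible fibers.

For a set $\cS$ of sheaves, we say that the \emph{excess} $\ex\cS$ is at most $x$ if, for every Chern character $v$, the members of $\cS$ with character $v$ lie in countably many locally closed substacks of dimension at most $x-\chi(v,v)$. A nonempty open subset of $\Coh$ cannot have negative excess.

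Suppose that every member of $\cS$ has a filtration whose $i$th factor $A_i$ has a fixed character and lies in a set $\mathcal A_i$, with $A_1$ the subsheaf. Adding up the dimensions of the successive extension stacks gives
\begin{equation}\label{eq-excess}
\ex\cS\leq\sum_i\ex\mathcal A_i+\sum_{i<j}\bigl(\chi(A_i,A_j)+\max\ext^2(A_j,A_i)\bigr).
\end{equation}
The maximum is taken over the filtrations in question.

\section{Dimension estimates}\label{sec-estimates}

In this section, we show that the sheaves containing a fixed sheaf $G$ form an irreducible family, provided the torsion of the quotient is sufficiently negative. We write $T(Q)$ for the torsion subsheaf of $Q$.

\begin{proposition}\label{prop-estimates}
Fix $s\geq0$, $c'\in\NS(X)$ and $b\in\mathbb R$. Let $\cQ$ be the set of sheaves of rank $s$ with $c_1=c'$ that have no zero-dimensional subsheaf and no torsion-free quotient of slope less than $b$. There are constants $C$ and $C_\ell$ with the following properties.
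\begin{enumerate}
\item The $Q\in\cQ$ with $\chi(T(Q))\leq x$ have excess at most $sx+C$.
\item The torsion-free $Q\in\cQ$ with $c_2=n'$ that are not $\mu$-stable have excess at most $C-n'$.
\item The $\mu$-stable $Q\in\cQ$ with $c_2=n'$ and $H^0(Q(\ell))\neq0$ have excess at most $C_\ell-n'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T=T(Q)$ and $Q_0=Q/T$. The degree of $T$ is bounded, so $c_1(T)$ and $c_1(Q_0)$ take finitely many values. The Harder-Narasimhan slopes of $Q_0$ lie in a bounded interval.

\emph{Step 1: the sheaves $T$ have excess bounded above.} Let $T_1,T_2,\ldots$ be the Harder-Narasimhan factors of $T$. Semistable one-dimensional sheaves of bounded degree with $0\leq\chi/\deg<1$ form a bounded family. For $i\leq j$, twist $T_i$ and $T_j$ together so that $T_i$ is in this family. Then $T_j$ is a nonpositive twist of a member of the family, so it embeds in that member. Thus $\ext^2(T_j,T_i)=\hom(T_i,T_j\te K)$ is bounded. So is $\chi(T_i,T_j)=-c_1(T_i)\cdot c_1(T_j)$. Now apply \eqref{eq-excess}. This proves (1) for $s=0$.

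\emph{Step 2: the sheaves $Q_0$.} Filter $Q_0$ with torsion-free $\mu$-stable factors $A_i$ by refining its Harder-Narasimhan filtration for slope. By (B2), all $\ext^2(A_j,A_i)$ are bounded. The excess of the sheaves with given characters $\ch A_i$ is therefore at most $\sum_{i<j}\chi(A_i,A_j)+O(1)$. If there is one factor, this is $O(1)$. Assume there are at least two, and put
$$r_i=\rk A_i,\quad \nu_i=\frac{c_1(A_i)}{r_i},\quad \Delta_i=\frac{\nu_i^2}{2}-\frac{\ch_2(A_i)}{r_i},\quad \xi_{ij}=\nu_j-\nu_i.$$
Bogomolov's inequality gives $\Delta_i\geq0$. Since $\xi_{ij}\cdot H$ is bounded, the Hodge index theorem shows that $\xi_{ij}^2$ is bounded above and that $|\xi_{ij}\cdot K|\leq-\frac12\xi_{ij}^2+O(1)$. By Riemann-Roch,
\begin{align*}
\chi(A_i,A_j)&=r_ir_j\left(\chi(\OO_X)+\tfrac12\xi_{ij}\cdot(\xi_{ij}-K)-\Delta_i-\Delta_j\right)\\
&\leq r_ir_j\left(\tfrac14\xi_{ij}^2-\Delta_i-\Delta_j\right)+O(1).
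\end{align*}
Hence the sheaves $Q_0$ have excess bounded above. We also have
$$c_2(Q_0)=\sum_i r_i\Delta_i-\frac1{2s}\sum_{i<j}r_ir_j\xi_{ij}^2+O(1).$$
Since $s\geq2$, comparing the two formulas gives $\sum_{i<j}\chi(A_i,A_j)\leq-c_2(Q_0)+O(1)$. This proves (2).

\emph{Step 3: proof of (1).} We have $\ext^2(Q_0,T)=\hom(T,Q_0\te K)=0$ and
\begin{equation}\label{eq-chiT}
\chi(T,Q_0)=s\,\chi(T\te K)-c_1(T)\cdot c_1(Q_0).
\end{equation}
This equals $s\chi(T)+O(1)$, so (1) follows from \eqref{eq-excess} and the first two steps.

\emph{Step 4: proof of (3).} A section gives a sequence $0\to\OO_X(-\ell)\to Q\to Q'\to0$. The sheaf $Q'$ has no zero-dimensional subsheaf, because $Q$ is torsion-free and $\Ext^1(\OO_p,\OO_X(-\ell))=0$. By (B2), both $\chi(T(Q'))\leq h^0(Q')$ and $\ext^2(Q',\OO_X(-\ell))=h^0(Q'(\ell)\te K)$ are bounded above in terms of $\ell$. By (1), so is the excess of the sheaves $Q'$. Finally, $\chi(\OO_X(-\ell),Q')+n'$ depends only on $\ell$. We conclude by \eqref{eq-excess}.
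\end{proof}

For a fixed sheaf $G$, let $\fE_\ell(G)$ be the stack of injections $G\to E$, with $E\in M(n)$, whose cokernel $Q$ satisfies $H^0(T(Q)(\ell))=0$.

\begin{proposition}\label{prop-dense}
Given a bounded family of torsion-free sheaves of rank less than $r$, there is an $\ell_0$ with the following property. Fix $\ell\geq\ell_0$ and let $n\gg0$. Then for every $G$ in the family, $\fE_\ell(G)$ is irreducible or empty. At its general point, $Q$ is $\mu$-stable and $H^0(Q(\ell))=0$.
\end{proposition}

\begin{proof}
Every torsion-free quotient of $Q$ is a quotient of $E$, so it has slope at least $\mu$. In particular $\deg T(Q)$ is bounded. Thus $H^0(T(Q)(\ell))\neq0$ if and only if $\Hom(\OO_D(-\ell),Q)\neq0$ for some effective divisor $D$ of bounded degree. Such divisors form a projective scheme, so this condition is closed. Therefore $\fE_\ell(G)$ is open in the stack of extensions by $G$. By \S\ref{ssec-ext}, each of its components has dimension at least
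$$d=-\chi(Q,Q)-\chi(Q,G).$$

Take $\ell_0$ large enough that $G\te K^{-1}(\ell_0)$ is globally generated. Then $\Hom(G,T(Q)\te K)=0$. By (B2), we get $\ext^2(Q,G)\leq C'$ for a constant $C'$ independent of $\ell$ and $n$. So the part of $\fE_\ell(G)$ lying over a set of excess less than $-C'$ has dimension less than $d$.

If $T(Q)\neq0$, then $\chi(T(Q)(\ell))\leq0$, and hence $\chi(T(Q))\leq-\ell$. By Proposition \ref{prop-estimates}(1), these $Q$ have excess less than $-C'$ once $\ell_0$ is large. We have $c_2(Q)=n+O(1)$. For $n\gg0$, parts (2) and (3) give the same bound for the torsion-free $Q$ that are not $\mu$-stable or have $H^0(Q(\ell))\neq0$.

The remaining locus is therefore dense. On it $\Ext^2(Q,G)=0$, so it is irreducible by Theorem \ref{thm-OG} and \S\ref{ssec-ext}.
\end{proof}

\section{Stable extensions}\label{sec-stable}

In this section, we embed every core in a stable sheaf. The possible destabilizing subsheaves depend on a bounded number of parameters, and we exclude them by prescribing the extension at many general points.

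\subsection{Rank less than $r$}
The following construction is a variant of the Serre construction.

\begin{proposition}\label{prop-stable}
Consider a bounded family of torsion-free sheaves $G$ with $0<\rk G<r$ and $\mumax(G)<\mu$. For $n\gg0$, each $G$ embeds in a $\mu$-stable sheaf $E\in M(n)$ such that $E/G$ is $\mu$-stable. We can arrange that $E/G$ is locally free at any given finite set of points.
\end{proposition}

\begin{proof}
For each of the finitely many values of $(\rk G,c_1(G))$, fix a $\mu$-stable bundle $Q_0$ of rank $r-\rk G$ with $c_1(Q_0)=c-c_1(G)$. Then $\mu(Q_0)>\mu$. We take $E$ to be an extension by $G$ of
$$Q=\ker\Bigl((u_i):Q_0\to\bigoplus_{i=1}^t\OO_{p_i}\Bigr),$$
where the points $p_i$ and functionals $u_i\in Q_0(p_i)^*$ are general. The number $t=n+O(1)$ is chosen so that $c_2(E)=n$.

\emph{Step 1: potential destabilizers.} Suppose $E'\subset E$ is saturated, with $0<\rk E'<r$ and $\mu(E')\geq\mu$. Put $G'=E'\cap G$ and $Q'=E'/G'\subset Q$. Since $\mumax(G)<\mu$, we have $Q'\neq0$. Also $G'\neq G$, since otherwise $E/E'$ would be a quotient of $Q$ of slope at most $\mu$. Let $R$ be the saturation of $Q'$ in $Q_0$, and let $D$ be the divisor of $\det Q'\to\det R$.

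The degrees of $G'$ and $Q'$ are bounded above and have positive sum, so they are bounded below. By (B1), the triple $(G',R,D)$ belongs to a family of finite type. The dimension of this family is at most a constant $P$ independent of $G$ and $n$.

\emph{Step 2: the extension class.} Consider data $(p,u,v)$, where $G$ is locally free at $p$, $u\in Q_0(p)^*$, and $v\in\Ext^2(\OO_p,G)\cong G(p)$. Say that $(p,u,v)$ \emph{excludes} the triple $(G',R,D)$ if $p\notin D$, the sheaves $G/G'$ and $Q_0/R$ are locally free at $p$, and
$$u|_{R(p)}\neq0,\qquad v\notin G'(p).$$
For a fixed triple this is a nonempty open condition on an irreducible variety. By counting dimensions, if $(p_i,u_i,v_i)$ are general for $1\leq i\leq P+1$, then every triple is excluded by one of them.

There is an exact sequence
$$\Ext^1(Q,G)\to\bigoplus_{i=1}^t\Ext^2(\OO_{p_i},G)\to\Ext^2(Q_0,G).$$
The second map is dual to the evaluation $\Hom(G,Q_0\te K)\to\bigoplus\Hom(G,\OO_{p_i})$. Its restriction to the summands with $i>P+1$ is thus surjective once $t\geq P+1+\hom(G,Q_0\te K)$. So we can choose an extension class whose first $P+1$ components are $v_1,\ldots,v_{P+1}$.

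\emph{Step 3: stability.} Suppose $E'$ exists, and let $(p,u,v)$ be one of our data which excludes its triple. The induced extension of $Q'$ by $G/G'$ is split by $E'/G'$. Choose a small affine neighborhood $U$ of $p$ such that $Q'=R$ on $U\setminus p$. Choose a section $q$ of $R|_U$ with $u(q)=1$. Multiplication by $q$ maps $I_p$ to $Q$, and induces an extension of $I_p$ by $G/G'$ on $U$. Its class in
$$\Ext^1_U(I_p,G/G')\cong(G/G')(p)$$
is the image of $v$, which is nonzero. On the other hand, it splits on $U\setminus p$. This is impossible: since $G/G'$ is free near $p$, the restriction map to $H^1(U\setminus p,G/G')=H^2_p(G/G')$ is the inclusion of the socle.
\end{proof}

\subsection{Rank $r$}
Here we use elementary transformations along curves.

\begin{proposition}\label{prop-stableFull}
Let $G$ be a core of rank $r$, and fix $\ell$. For $n\gg0$, the sheaf $G$ embeds in a $\mu$-stable sheaf $E\in M(n)$ with $H^0((E/G)(\ell))=0$.
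\end{proposition}

\begin{proof}
Let $F$ be a torsion-free sheaf of rank $r$ whose nonzero subsheaves of smaller rank all have slope less than $\mu$. Let $C$ be an integral curve. We first construct a sheaf $F^+\supset F$ with the same property, such that $F^+/F$ is a line bundle on $C$.

The saturated subsheaves $0\neq F'\subsetneq F$ with $\deg F'+C\cdot H\geq\mu\rk F'$ form a bounded family, say of dimension $P$. Choose $P+1$ general points $p_i\in C$ and general vectors $v_i$ in the fibers of $F(C)$ at these points. Each such $F'$ is then a subbundle at some $p_i$ whose fiber, after twisting by $C$, does not contain $v_i$. For $N\gg0$, choose an injection $\OO_C(-N)\to F(C)/F$ with values $v_i$, and let $F^+\subset F(C)$ be the preimage of its image.

If $F'\subsetneq F$ is saturated, its saturation in $F^+$ has degree $\deg F'$ or $\deg F'+C\cdot H$. The second case occurs only if $\OO_C(-N)$ lies in $F'(C)/F'$ at the generic point of $C$. Our choice excludes this for the bounded family above. So $F^+$ has the required property.

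Starting from $G$, apply this to the components of an effective divisor of class $c-c_1(G)$, repeated according to multiplicity. We obtain a $\mu$-stable sheaf $E_0\supset G$ with $c_1=c$, such that $Q_0=E_0/G$ is pure. For $N\gg0$, the subsheaf $Q_0(-N)\subset Q_0$ has finite colength and $H^0(Q_0(\ell-N))=0$. Take $E\subset E_0$ to be the preimage of a subsheaf of $Q_0(-N)$ of the colength which gives $c_2(E)=n$.
\end{proof}

\section{Components of Brill-Noether loci}\label{sec-components}

\subsection{Classification}
We first define the candidates for components. Call a pair of sheaves $(G,Q)$ \emph{separated} if
$$H^0(Q)=\Hom(G,Q)=\Ext^2(Q,G)=0.$$
This is an open condition. It holds if $H^0(Q(\ell))=0$ for some $\ell\geq0$ such that $G(\ell)$ and $G\te K^{-1}(\ell)$ are globally generated.

Let $Y$ be a component of $\cC^k$, and let $Z$ be a component of $\Coh$ such that extensions of $Q\in Z$ by $G\in Y$ have the invariants of $M(n)$. The extensions over the separated pairs in $Y\times Z$ form an irreducible stack, if there are any. Let $\cX(Y,Z)$ be the closure in $W^k(n)$ of the set of stable sheaves obtained in this way. Since $\Hom(G,Q)=0$, the map to $\Coh$ is unramified. So if $\cX(Y,Z)$ is nonempty, it is irreducible and
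\begin{equation}\label{eq-dimX}
\dim\cX(Y,Z)=\dim Y+\dim Z-\chi(Q,G)+1.
\end{equation}
Here $\dim Y$ and $\dim Z$ are dimensions of stacks.

Suppose $Y$ has rank $\rho<r$. We write $\cX_n(Y)$ for $\cX(Y,Z)$ when $Z$ is the component of $\mu$-stable sheaves. By Propositions \ref{prop-dense} and \ref{prop-stable}, it is nonempty for $n\gg0$ and its general member is $\mu$-stable. Its dimension is
\begin{equation}\label{eq-dimY}
\dim Y+p_g(X)+1-\chi(Q,E)=(2r-\rho)n+c_Y,
\end{equation}
where $c_Y$ does not depend on $n$. For general $E$, the sheaf $G$ is the saturation of the subsheaf generated by $H^0(E)$. Thus $\cX_n(Y)$ determines $Y$.

If $Y$ has rank $r$, then $\dim Z$ is bounded by Proposition \ref{prop-estimates}(1). In this case \eqref{eq-dimX} equals $rn+O(1)$.

Now let $E$ be a $\mu$-semistable sheaf of rank $r$ with $c_1=c$ and $H^0(E)\neq0$. Let $S\subset E$ be the saturation of the subsheaf generated by $H^0(E)$. For $m\geq0$, let $S_m$ be the image of $H^0(S(m))\te\OO_X(-m)\to S$. The sheaves $S_0\subset S_1\subset\cdots$ have the same rank as $S$, and $H^0(S_m)=H^0(E)$. By (B1) and (B2), the sheaves $S_m$ form a bounded family $\mathcal B_m$ as $E$ and $c_2(E)$ vary.

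\begin{lemma}\label{lem-gap}
For every function $m\mapsto\ell(m)$, there is an integer $M$ such that each $E$ as above satisfies
$$H^0\bigl((S/S_m)(\ell(m))\bigr)=0$$
for some $m\leq M$.
\end{lemma}

\begin{proof}
Set $m_0=0$. Choose $m_{i+1}>\max\{m_i,\ell(m_i)\}$ such that $H^1(G(m_{i+1}))=0$ for all $G\in\mathcal B_{m_i}$. If $S_{m_i}=S_{m_{i+1}}$, then $(S/S_{m_i})(m_{i+1})$ has no sections. Neither does any lower twist, so $m=m_i$ works.

It remains to bound the number of consecutive strict inclusions at the start of the chain $S_{m_0}\subset S_{m_1}\subset\cdots$. The degrees lie between $0$ and $c\cdot H$, so the degree rises at most $c\cdot H$ times. A strict inclusion which preserves the degree preserves the double dual, and so lowers the length of $G^{**}/G$. This length is at most some constant $L_i$ on $\mathcal B_{m_i}$. Hence, within $L_i+1$ steps after the $i$th, either the degree rises or an equality occurs. Applying this at most $c\cdot H+1$ times gives a bound independent of $E$.
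\end{proof}

\begin{theorem}\label{thm-structure}
There is a finite set $\cY$ of components of $\cC^k$ with the following property. For $n\gg0$, every irreducible component of $W^k(n)$ is either $\cX_n(Y)$ with $Y\in\cY$ of rank less than $r$, or $\cX(Y,Z)$ with $Y\in\cY$ of rank $r$.
\end{theorem}

\begin{proof}
Choose $\ell(m)\geq0$ so that $G(\ell(m))$ and $G\te K^{-1}(\ell(m))$ are globally generated for all $G\in\mathcal B_m$. We also require $\ell(m)$ to be at least the constant $\ell_0$ of Proposition \ref{prop-dense} for the members of $\mathcal B_m$ of rank less than $r$. Let $M$ be given by Lemma \ref{lem-gap}. Let $\cY$ consist of the components of $\cC^k$ which meet the bounded family $\bigcup_{m\leq M}\mathcal B_m$.

Let $E\in W^k(n)$, and choose $m\leq M$ as in the lemma. Put $G=S_m$, $Q=E/G$ and $\ell=\ell(m)$. Then $T(Q)=S/G$, so $H^0(T(Q)(\ell))=0$.

We check that $G$ is a core. If $\mumax(G)=\mu$, then the maximal subsheaf of $G$ of slope $\mu$ lies in a bounded family. Since $\chi(E)=-n+O(1)$, this subsheaf would Gieseker destabilize $E$ for $n\gg0$. So $\mumax(G)<\mu$. If $\rk G=r$, then $c-c_1(G)=c_1(Q)$ is effective. Thus $G$ lies in some $Y\in\cY$.

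If $\rk G=r$, then $Q=T(Q)$, and the pair $(G,Q)$ is separated. So $E\in\cX(Y,Z)$ for any component $Z$ through $Q$. If $\rk G<r$, then $G\to E$ is a point of $\fE_\ell(G)$. By Proposition \ref{prop-dense}, this stack is irreducible and its general point gives a sheaf in $\cX_n(Y)$. So $E\in\cX_n(Y)$.

We have covered $W^k(n)$ by countably many irreducible closed subsets of the stated form. Each component must be one of them.
\end{proof}

\subsection{Dimension}

\begin{corollary}\label{cor-dim}
Theorem \ref{thm-introDim} holds. Moreover, for $n\gg0$, every component of $B^k(n)$ comes from cores of rank at most $k$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-structure} to the finitely many possible values $j\geq k$ of $h^0$. If no core has at least $k$ sections, then $B^k(n)$ is empty. Otherwise it is nonempty by Propositions \ref{prop-stable} and \ref{prop-stableFull}.

If $\rho_k=r$, all components have dimension $rn+O(1)$. If $\rho_k<r$, enlarge the finite sets $\cY$ to include a component of rank $\rho_k$. Then $\dim B^k(n)$ is the largest of the finitely many linear functions \eqref{eq-dimY}. The last statement follows from \eqref{eq-det}.
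\end{proof}

\subsection{Local structure}
We next give a condition under which every deformation of $E$ that preserves its sections also preserves the subsheaf $G$.

\begin{proposition}\label{prop-etale}
Let $0\to G\to E\to Q\to0$ be an extension with $(G,Q)$ separated and $h^0(G)=k$. Let $N$ and $T$ be the kernel and cokernel of $H^0(G)\te\OO_X\to G$. Assume that
$$\Hom(N,Q)=\Ext^1(T,Q)=0.$$
Then the map from the stack of extensions over $\cW^k\times\Coh$ to $\cW^k$ is \'etale at this point. In particular, if $E\in M(n)$ and $G$ is a core, then $\cX(Y,Z)$ is a component of $W^k(n)$ for all components $Y\ni G$ and $Z\ni Q$.
\end{proposition}

\begin{proof}
The map is unramified, so it suffices to verify the infinitesimal lifting property. Let $A'\to A$ be a surjection of Artin local $\CC$-algebras with one-dimensional kernel $(\epsilon)$. Let $E_{A'}$ be a deformation of $E$ to which all sections lift. Suppose its restriction $E_A$ is an extension of flat deformations $Q_A$ and $G_A$. Since $H^0(Q_A)=0$, the sections of $E_A$ lie in $G_A$.

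Let $\widetilde G\subset E_{A'}$ be the preimage of $G_A$, and put $P=\widetilde G/\epsilon G$. There is an exact sequence of $\OO_X\te A$-modules
$$0\to Q\to P\to G_A\to0.$$
Its splittings correspond to the lifts of $G_A$ to a subsheaf of $E_{A'}$ with flat quotient (see \cite[\S2.2]{HL}). Since $G_A$ is flat, the sequence
$$0\to Q\to P\te_A\CC\to G\to0$$
is also exact. A retraction onto $Q$ in the second sequence gives one in the first.

The lifted sections give a map $H^0(G)\te\OO_X\to P\te_A\CC$ over the evaluation map of $G$. It sends $N$ into $Q$, hence to zero. So the second sequence splits over the image of the evaluation map. Its class therefore comes from $\Ext^1(T,Q)=0$, and $G_A$ lifts. The lifted quotient has no sections, so the lift of $G_A$ contains all sections of $E_{A'}$ and lies in $\cW^k$.

The last statement holds because the stack of extensions is smooth over $\cW^k\times\Coh$ near this point, with irreducible fibers.
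\end{proof}

\begin{corollary}\label{cor-local}
Let $G\in\cC^k$ have rank less than $r$ and be globally generated in codimension $1$. For $n\gg0$, the locus $\cX_n(Y)$ is a component of $W^k(n)$ for each component $Y\ni G$. At a general extension by $G$ of a general $\mu$-stable sheaf, $W^k(n)$ has the singularity of $\cC^k$ at $G$, up to smooth factors.
\end{corollary}

\begin{proof}
Choose $\ell$ large, so that in particular $N(\ell)$ is globally generated. By Propositions \ref{prop-dense} and \ref{prop-stable}, at the general point of $\fE_\ell(G)$ we have $H^0(Q(\ell))=0$, and $Q$ is locally free on the finite support of $T$. So Proposition \ref{prop-etale} applies. By Theorem \ref{thm-OG}, the stack $\Coh$ is smooth at $Q$.
\end{proof}

\begin{remark}
Any torsion-free sheaf has a twist $G$ which is globally generated with $H^1(G)=0$, and then $\cW^k=\Coh$ near $G$. Hence every singularity of the stack of all torsion-free sheaves on $X$ appears on a Brill-Noether locus of stable sheaves on $X$.
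\end{remark}

\subsection{Stabilization}
The next result completes the proof of Theorem \ref{thm-introComp}.

\begin{proposition}\label{prop-stabilize}
The set of $Y\in\cY$ of rank less than $r$ for which $\cX_n(Y)$ is a component of $W^k(n)$ is independent of $n\gg0$.
\end{proposition}

\begin{proof}
Since $\cY$ is finite, it is enough to show that the set grows with $n$. Suppose $\cX_n(Y)$ is a component, and let $\rho$ be the rank of $Y$. Take a general $E\in\cX_n(Y)$, a general point $p$ and a surjection $E\to Q\to\OO_p$. Its kernel $E'$ is $\mu$-stable and lies in $\cX_{n+1}(Y)$. Let $\mathcal A$ be a component of $W^k(n+1)$ containing $\cX_{n+1}(Y)$.

Near $p$ we have $E'\cong I_p\oplus\OO_X^{r-1}$. So \'etale locally near $(E',p)\in\mathcal A\times X$, the universal sheaf is the cokernel of a map $\OO\to\OO^{r+1}$, two of whose entries are local coordinates on the fibers $X$. The zero locus $\Sigma$ of this map satisfies
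$$\dim\Sigma\geq\dim\mathcal A+2-(r+1).$$

At a point $(E'_t,p_t)$ of $\Sigma$, the sheaf $E'_t$ is isomorphic to $I_{p_t}\oplus\OO_X^{r-1}$ near $p_t$. Replacing it by its double dual at $p_t$ gives a flat deformation $E_t$ of $E$. We have $k\leq h^0(E_t)\leq h^0(E)=k$. Since $E$ lies on only one component of $W^k(n)$, it follows that $E_t\in\cX_n(Y)$. The sheaf $E'_t$ is the kernel of a functional on $E_t(p_t)$ which kills the values of all sections. These values span a space of dimension at least $\rho$. Therefore
$$\dim\Sigma\leq\dim\cX_n(Y)+2+(r-\rho-1).$$
Together with \eqref{eq-dimY}, the two bounds give
$$\dim\mathcal A\leq\dim\cX_n(Y)+2r-\rho=\dim\cX_{n+1}(Y).$$
Thus $\mathcal A=\cX_{n+1}(Y)$.
\end{proof}

\section{Connectedness}\label{sec-connected}

In this section, we join every component of $B^k(n)$ to the one whose core is trivial.

\begin{theorem}\label{thm-connected}
If $k<r$, then $B^k(n)$ is nonempty and connected for $n\gg0$.
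\end{theorem}

\begin{proof}
For a core $G$ of rank less than $r$ with $h^0(G)\geq k$, let $\Sigma(G)\subset B^k(n)$ be the closure of the set of sheaves containing $G$ as a saturated subsheaf. By Propositions \ref{prop-dense} and \ref{prop-stable}, it is nonempty and irreducible for $n\gg0$.

By Corollary \ref{cor-dim}, each component of $B^k(n)$ is the closure of $\cX_n(Y)$, where $Y$ belongs to a fixed finite set and has rank $\rho\leq k$. Choose one $G$ in each such $Y$. The component contains $\Sigma(G)$, so it suffices to connect $\Sigma(G)$ to $\Sigma(\OO_X^k)$. We do this through finitely many cores chosen independently of $n$.

Let $G_0=G\oplus\OO_X^{k-\rho}$. This is a core of rank $k$, and $\Sigma(G_0)\subset\Sigma(G)$. Choose an injection $\OO_X^k\to G_0$. Its cokernel is zero or pure of dimension $1$. Let $\ell$ be large enough that Proposition \ref{prop-dense} applies to $\OO_X^k$. There is a chain
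$$G_0\supset G_1\supset\cdots\supset G_N\supset\OO_X^k$$
in which each $G_i/G_{i+1}$ has length $1$ and $H^0((G_N/\OO_X^k)(\ell))=0$.

We claim that $\Sigma(G_i)$ meets $\Sigma(G_{i+1})$. Write $G_{i+1}$ as the kernel of $u:G_i\to\OO_x$. By Proposition \ref{prop-stable}, there is a $\mu$-stable $E^+\in M(n-1)$ containing $G_i$, whose quotient $Q$ is torsion-free and locally free at $x$. Then $u$ extends to $E^+$. Choose also a surjection $u':E^+\to Q\to\OO_x$. The sheaves $E_t=\ker(u'+tu)$, for $t\in\CC$, form a flat family in $M(n)$. For $t\neq0$, the sheaf $G_{i+1}$ is saturated in $E_t$. For $t=0$, the sheaf $G_i$ is saturated in $E_0$. So $E_0\in\Sigma(G_i)\cap\Sigma(G_{i+1})$.

Finally, if $G_N$ is saturated in $E$, then $\OO_X^k\to E$ is a point of $\fE_\ell(\OO_X^k)$. By Proposition \ref{prop-dense}, we get $\Sigma(G_N)\subset\Sigma(\OO_X^k)$.
\end{proof}

\begin{example}\label{ex-disconnected}
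Let $X=\PP^1\times\PP^1$, $H=(1,1)$, $r=k=2$ and $c=(4,-1)$, so that $\mu=3/2$. Since $c$ is not effective, the sections of any $E\in B^2(n)$ span a subsheaf of rank $1$. Its saturation has degree at most $1$ and two sections, so it is $\OO(1,0)$ or $\OO(0,1)$. Thus $B^2(n)$ is the disjoint union of the closed sets where $H^0(E(-1,0))\neq0$ and where $H^0(E(0,-1))\neq0$. Both are nonempty for $n\gg0$ by Proposition \ref{prop-stable}. Here $M(n)$ is projective, and the expected dimension of $B^2(n)$ is $2n+O(1)$.
\end{example}

\section{The projective plane}\label{sec-plane}

In this section, $X=\PP^2$ and $H=\OO(1)$. We show that cores with a base curve never give components, and then derive the applications.

\subsection{Classification}
The stack $\cG^k$ is of finite type. Indeed, the subsheaf $F\subset G$ generated by the sections lies in a bounded family by (B1), and $G\subset F^{**}$.

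\begin{lemma}\label{lem-pure}
The stack of pure one-dimensional sheaves on $\PP^2$ with a given Chern character is irreducible and has excess $0$.
\end{lemma}

\begin{proof}
The Harder-Narasimhan factors satisfy $\Ext^2(T_j,T_i)=0$ for $i\leq j$, and $\chi(T_i,T_j)<0$. By \eqref{eq-excess}, the unstable sheaves have negative excess, so the semistable ones are dense. These form a smooth stack of excess $0$. It is irreducible because its moduli space is \cite{LP}.
\end{proof}

\begin{lemma}\label{lem-basecurve}
Let $G$ be general in a component $Y$ of $\cC^k$. Then there is a subsheaf $G_0\subset G$, globally generated in codimension $1$, such that $G/G_0$ is torsion and $H^0(G/G_0)=0$.
\end{lemma}

\begin{proof}
Every torsion-free sheaf on $\PP^2$ has a minimal resolution $0\to P_1\to P_0\to G\to0$ by sums of line bundles, and $P_0,P_1$ determine $h^0(G)$. For fixed $P_0,P_1$, the maps with no nonzero constant entries form a vector space. There are countably many choices of $P_0,P_1$. Since $Y$ is a component, its general member is therefore the cokernel of a general such map.

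Let $B=\bigoplus_i\OO(-e_i)$, with $e_1\geq e_2\geq\cdots\geq1$, be the sum of the negative summands of $P_0$. The cokernel of the evaluation map of $G$ is the cokernel of the induced map $\psi:P_1\to B$. Let $n_i$ be the number of summands $\OO(-d)$ of $P_1$ with $d>e_i$. Order the summands so that row $i$ of $\psi$ has general entries in the first $n_i$ columns and zeros elsewhere. Since $\psi$ is generically surjective, $n_i\geq i$ for all $i$.

Let $j$ be the largest index with $n_j=j$, or $j=0$ if there is none. Let $\psi_1$ be the block formed by the first $j$ rows and columns, and let $\psi_2$ be the block formed by the remaining rows and columns. There is an exact sequence
$$\coker\psi_2\to\coker\psi\to\coker\psi_1\to0.$$
The square matrix $\psi_1$ is injective, so $H^0(\coker\psi_1)=0$.

Row $i$ of $\psi_2$ has at least $i+1$ general entries, which can take arbitrary values at any given point. There, the condition that this row depends on the previous rows has codimension at least $2$. So $\coker\psi_2$ has finite length. We take $G_0$ to be the kernel of $G\to\coker\psi_1$.
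\end{proof}

\begin{lemma}\label{lem-deform}
Suppose the closure of $\cX(Y,Z)$ is a component of $B^k(n)$, where $Y\subset\cC^j$, $j\geq k$, and $Z$ are as in Theorem \ref{thm-structure}. Let $E$ be a general member, with core $G$. Let $G_0\subset G$ be globally generated in codimension $1$ with $h^0(G_0)\geq k$. If $T=G/G_0$ is torsion and $H^0(T(-3))=0$, then $G_0=G$.
\end{lemma}

\begin{proof}
The sheaf $\widetilde Q=E/G_0$ is an extension of $Q$ by $T$, so $H^0(\widetilde Q(-3))=0$. A sheaf with no sections receives no nonzero map from $G_0$. Hence $\Ext^2(\widetilde Q,G_0)=0$. So every small deformation $\widetilde Q_t$ of $\widetilde Q$ has the form $E_t/G_0$ for a deformation $E_t\in B^k(n)$ of $E$.

Since $E$ is general in its component, $E_t$ is an extension of a separated pair $(G_t,Q_t)\in Y\times Z$. The map $G_0\to Q_t$ is zero. Thus $\widetilde Q_t$ is an extension of $Q_t$ by $T_t=G_t/G_0$. The sheaf $T_t$ has the character of $T$, and it has no zero-dimensional subsheaf because $H^0(\widetilde Q_t(-3))=0$. Also
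$$\ext^2(Q_t,T_t)=\hom(T_t,Q_t(-3))\leq\hom(G_t,Q_t(-3))=0.$$

Suppose $T\neq0$. The sheaves $T_t$ and $Q_t$ have excess at most $0$, by Lemma \ref{lem-pure} and Theorem \ref{thm-OG}. By \eqref{eq-excess} and the formula \eqref{eq-chiT}, a neighborhood of $\widetilde Q$ in $\Coh$ has excess at most
$$\chi(T,Q)=\rk(Q)\,\chi(T(-3))-\deg T\deg Q.$$
This is negative, since $\chi(T(-3))\leq0$ and $\deg Q>0$. We have reached a contradiction.
\end{proof}

\begin{theorem}\label{thm-plane}
For $n\gg0$, the components of $W^k(n)$ are in bijection with the components $Y$ of $\cG^k$. The component attached to $Y$ is $\cX(Y,Z)$, where $Z$ parameterizes $\mu$-stable sheaves if $Y$ has rank less than $r$, and pure one-dimensional sheaves otherwise. Its dimension is $\dim Y+1-\chi(Q,E)$.
\end{theorem}

\begin{proof}
The component $Z$ is determined by $Y$ and $n$, by Theorem \ref{thm-OG} and Lemma \ref{lem-pure}. Theorem \ref{thm-structure} and Lemmas \ref{lem-basecurve} and \ref{lem-deform} show that every component of $W^k(n)$ comes from a component of $\cG^k$.

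Conversely, let $Y$ be a component of $\cG^k$ and $G\in Y$. If $\rk G<r$, apply Corollary \ref{cor-local}. Suppose $\rk G=r$, and fix $\ell\gg0$. By Proposition \ref{prop-stableFull}, the general $Q\in Z$ has $H^0(Q(\ell))=0$, and its general extension by $G$ is stable. The support of a general $Q$ misses the finitely many points where $G$ is not globally generated. So Proposition \ref{prop-etale} shows that $\cX(Y,Z)$ is a component.

Let $F$ be the subsheaf generated by $H^0(E)$. Then $G/F$ is the maximal zero-dimensional subsheaf of $E/F$. So $E$ determines $G$, and distinct $Y$ give distinct components. The dimension is given by \eqref{eq-dimX}.
\end{proof}

\subsection{Irreducibility}
We use the following theorem of Costa, Macias Marques and Mir\'o-Roig \cite[Corollary 3.6]{CMM}: for $3\leq j\leq\binom{e+2}{2}$, the cokernel of a general map $\OO(-e)\to\OO^j$ is $\mu$-semistable. The same holds for $j=2$, since the cokernel is then torsion-free of rank $1$.

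\begin{corollary}\label{cor-irr}
Let $2\leq k\leq r$ and $n\gg0$. If $\mu\leq\mu_k$, then $B^k(n)$ is irreducible of the expected dimension. If $\mu>\mu_k$, then it has a component of the expected dimension and a component of larger dimension.
\end{corollary}

\begin{proof}
The sheaf $\OO^k$ is rigid, so it gives a component of $\cG^k$ of dimension $-k^2$. The corresponding component of $B^k(n)$ has the expected dimension
$$1-\chi(E,E)-k(k-\chi(E)).$$

We claim that $\rho_k<k$ if and only if $\mu>\mu_k$. Suppose $\mu>\mu_k$. Choose $e$ attaining the minimum in the definition of $\mu_k$, and put $j=\min\{k,\binom{e+2}{2}\}$. For a general map, $\coker(\OO(-e)\to\OO^j)\oplus\OO^{k-j}$ is a core of rank $k-1$ with $k$ sections.

Conversely, let $G$ be a core of rank $\rho<k\leq h^0(G)$. Choose $\rho+1$ linearly independent sections which generate $G$ generically. The kernel of $\OO^{\rho+1}\to G$ is a line bundle $\OO(-e)$ with $e\geq1$. The forms defining its inclusion span a space of some dimension $j$, with $2\leq j\leq\min\{k,\binom{e+2}{2}\}$. Then $G$ contains $\OO^j/\OO(-e)$. Hence $\mu>e/(j-1)\geq\mu_k$, and the claim is proved.

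If $\mu>\mu_k$, the corollary now follows from Theorem \ref{thm-introDim}. Suppose $\mu\leq\mu_k$. By Corollary \ref{cor-dim}, the general core $G$ of any component of $B^k(n)$ has rank exactly $k$. Any $k$ independent sections generate a core, which must also have rank $k$. So they give an injection $\OO^k\to G$. Its cokernel $T$ has $H^0(T(-3))=0$, because $\mumax(G)<\mu_k\leq1$. By Lemma \ref{lem-deform}, we get $G=\OO^k$.
\end{proof}

\subsection{Many components}
Taking $t\geq(N+1)\alpha$ in the next result proves \cite[Conjecture 1.5]{Wang}.

\begin{corollary}\label{cor-wang}
Let $\alpha,t\geq1$, $r=3t+1$ and $\mu=\alpha-1+\frac{2t+1}{r}$. If $\alpha\leq\delta\leq t$ and $n\gg0$, then $B^{\beta-\delta}(n)$ has at least $\lfloor\delta/\alpha\rfloor$ irreducible components.
\end{corollary}

\begin{proof}
Let $S$ and $S'$ be the cokernels of general maps $\OO(-1)^2\to\OO^5$ and $\OO(-2)\to\OO^4$. Both have rank $3$ and degree $2$. They are $\mu$-semistable by \cite[\S5]{CHR} and \cite{CMM}. If $A$ is $\OO$, $T_{\PP^2}(-1)$ or $S$, then
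$$h^0(A(\alpha-1))=\binom{\alpha+1}{2}\rk A+\alpha\deg A.$$
For $A=S'$, the left side is smaller by $1$.

Fix $e$ with $1\leq e\leq\delta/\alpha$. Form the direct sum of $t-\lfloor e/2\rfloor$ bundles, of which $\delta-e\alpha$ equal $S'$ and the rest equal $S$. Add one copy of $T_{\PP^2}(-1)$ if $e$ is even, and add copies of $\OO$ to reach rank $r$. The sum has degree $2t+1-e$. Let $G_e$ be its twist by $\OO(\alpha-1)$.

Then $G_e$ is globally generated, $h^0(G_e)=\beta-\delta$, and $\mumax(G_e)\leq\alpha-\frac13<\mu$. The sheaves $G_e$ have different degrees, so they lie on different components of $\cG^{\beta-\delta}$. Now apply Theorem \ref{thm-plane}.
\end{proof}

\subsection{Nonreduced components}
Str\o mme \cite{Stromme} found unstable bundles on $\PP^2$ with nonreduced deformation spaces. We use one of them as a core, and include the short verification.

\begin{example}\label{ex-nonreduced}
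Let $G$ be the cokernel of a general map $\OO(-1)\to\OO^2\oplus\OO(4)$. It is a globally generated bundle with $h^0(G)=17$ and $H^1(G)=0$, and it is an extension
$$0\to\OO(4)\to G\to I_p(1)\to0.$$
We have $c_1=c_2=5$, so every nearby bundle is unstable by Bogomolov's inequality. If $\OO(a)$ is its maximal destabilizing subsheaf, then $a\geq3$ and $5-a(5-a)\geq0$. With semicontinuity, this forces $a=4$. So every nearby bundle is an extension of the same form.

If the deformation space were reduced, the section of $G(-4)$ would therefore lift to all first order deformations. That is, the map $\Ext^1(G,G)\to H^1(G(-4))$ would vanish. But $H^1(G(-4))=H^1(I_p(-3))\neq0$, and the map is surjective because $\Ext^2(I_p(1),G)=\Hom(G,I_p(-2))^*=0$.

Thus $\Coh$ is nonreduced at every point near $G$. By Proposition \ref{prop-etale} and the proof of Theorem \ref{thm-plane}, the scheme $B^{17}(n)$ has a generically nonreduced component whenever $r\geq2$, $\mu>4$ and $n\gg0$.
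\end{example}

\begin{thebibliography}{CMM}

\bibitem[CHN]{CHN} I. Coskun, J. Huizenga and H. Nuer, \emph{The Brill-Noether theory of the moduli spaces of sheaves on surfaces}, survey article, 2024.

\bibitem[CHR]{CHR} I. Coskun, J. Huizenga and N. Raha, \emph{Brill-Noether theory on $\PP^2$ for bundles with many sections}, arXiv preprint, 2024.

\bibitem[CMM]{CMM} L. Costa, P. Macias Marques and R. M. Mir\'o-Roig, \emph{Stability and unobstructedness of syzygy bundles}, J. Pure Appl. Algebra \textbf{214} (2010); arXiv:0901.2457.

\bibitem[CM]{CM} L. Costa and R. M. Mir\'o-Roig, \emph{Brill-Noether theory for moduli spaces of sheaves on algebraic varieties}, Forum Math. \textbf{22} (2010); arXiv:0807.3232.

\bibitem[D]{Drezet} J.-M. Dr\'ezet, \emph{D\'eformations des extensions larges de faisceaux}, Pacific J. Math. \textbf{220} (2005); arXiv:math/0201125.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981).

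\bibitem[GK]{GK} S. Geiger and A. Kretschmer, \emph{On the Brill-Noether theory of sheaves on regular surfaces}, arXiv:2609.06824.

\bibitem[GL]{GL} D. Gieseker and J. Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[GLL]{GLL} B. Gould, Y. Liu and W. Lee, \emph{Higher rank Brill-Noether theory on $\PP^2$}, arXiv:2201.02906.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. \textbf{47} (1980).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[KL]{KL} S. Kleiman and D. Laksov, \emph{On the existence of special divisors}, Amer. J. Math. \textbf{94} (1972).

\bibitem[LP]{LP} J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993).

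\bibitem[OG]{OG} K. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996).

\bibitem[S]{Stromme} S. A. Str\o mme, \emph{Deforming vector bundles on the projective plane}, Math. Ann. \textbf{263} (1983).

\bibitem[Wal]{Walter} C. Walter, \emph{Components of the stack of torsion-free sheaves of rank 2 on ruled surfaces}, Math. Ann. \textbf{301} (1995); arXiv:alg-geom/9312011.

\bibitem[Wan]{Wang} X. Wang, \emph{Reducibility of Brill-Noether loci on $\PP^2$}, arXiv:2612.13950.

\end{thebibliography}

\end{document}
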